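\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pref}{\mathit{Pref}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\NEXP}{\textup{NEXPTIME}}
\newcommand{\TOWER}{\textup{TOWER}}
\newcommand{\Prod}{\mathit{Prod}}
\newcommand{\Run}{\mathit{Run}}

\title{The Complexity of Bounded Reachability\\ in FIFO Machines with Few Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollig, Finkel and Suresh proved that reachability in FIFO machines is decidable when the word sent on each channel is confined to a regular bounded language. They asked for the complexity when the number of channels is fixed. We show that, with one or two channels, rational reachability, deadlock, unboundedness and non-termination are \NP-complete. Two channels is the exact threshold: the same problems are \NEXP-hard with three channels and \TOWER-hard with four. With $k$ channels they belong to the fast-growing class $\FF_{k+2}$. The bound for three channels comes from a proof that linear equations together with constraints $z\le xy$ are \NEXP-hard to solve over the natural numbers. We also settle the output-bounded problems that were left open, and prove that reachability is undecidable for boundable machines.
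\end{abstract}

\noindent\textbf{Keywords:} FIFO machines, bounded languages, reachability, counter machines, complexity.

\section{Introduction}

\paragraph{Context.}
A finite automaton with one FIFO channel can simulate a Turing machine \cite{BZ83}. Algorithms for such machines therefore explore a restricted set of runs. One may limit the number of communication contexts \cite{LMP08}, or require the sequence of transitions to follow a bounded expression, which leads to \NP-complete problems \cite{EGM12,FP20}.

\paragraph{Input-bounded FIFO machines.}
A more liberal restriction asks only that the word sent on each channel lie in a language contained in $w_1^*\cdots w_n^*$. Deadlock was shown decidable in \cite{GGLR87} when the $w_i$ are letters. Bollig, Finkel and Suresh \cite{BFS22} proved that rational reachability is decidable for arbitrary words, and with it reachability, control-state reachability, deadlock, unboundedness and termination.

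Their reduction to vector addition systems with states (VASS) uses a counter for every word $w_i$. It thus gives an Ackermannian upper bound \cite{LS19}, even for two channels. For one channel they obtained \NP-hardness, and an EXPTIME algorithm for reachability and termination. The first open problem in their list is the complexity for a fixed number of channels.

\paragraph{Counter machines of fixed dimension.}
A channel with one letter is a counter, so lower bounds for VASS apply. VASS reachability is Ackermann-complete \cite{CO21,Ler21,LS19}. It is \TOWER-hard in dimension $8$ \cite{CO22} and $\FF_d$-hard in dimension $2d+3$ \cite{CJLLO23}. In dimension $d\geq3$ it belongs to $\FF_d$ \cite{FYZ24}, and in dimension $3$ with binary updates it was recently shown PSPACE-complete \cite{CFF26,WT26}.

The closest work to ours is that of Bizi\`ere et al.\ \cite{BCG26} on VASS with $d$ ordinary counters and any number of integer counters. They prove membership in $\FF_{d+2}$, PSPACE-hardness for $d=2$ and \TOWER-hardness for $d=3$. We use their upper bound. Their lower bounds do not transfer directly, because a channel gives access to only two of the numbers it stores at any one time.

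\paragraph{Contributions.}
\begin{itemize}
\item With one or two channels, all the input-bounded problems above are \NP-complete (coNP-complete for termination). With $k\ge3$ channels they are in $\FF_{k+2}$, hence primitive recursive.
\item They are \NEXP-hard with three channels. Since $\NP\ne\NEXP$, the \NP\ upper bound holds for exactly $k\le2$, unconditionally. They are \TOWER-hard with four channels.
\item We show that satisfiability of \emph{prequadratic} systems is \NEXP-hard, matching the upper bound of Givan et al.\ \cite{GMWK02}. We know of no earlier matching lower bound. This also raises the lower bound of \cite{BCG26} for $d=2$ from PSPACE to \NEXP.
\item We answer three more questions of \cite{BFS22}. Output-bounded deadlock is decidable, with the bounds above, whereas output-bounded rational reachability is undecidable. Their conjectured PSPACE bound for two processes holds, and improves to \NP. Reachability is undecidable for boundable machines.
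\end{itemize}
We do not determine the exact complexity for any $k\ge3$.

\paragraph{Plan.}
Section~\ref{sec:prel} defines the problems and an intermediate formalism, gadget systems. Section~\ref{sec:main} states the main theorem and proves the upper bounds. Section~\ref{sec:compile} translates gadget systems back into FIFO machines, and Sections~\ref{sec:three} and~\ref{sec:four} derive the lower bounds. Sections~\ref{sec:ob} and~\ref{sec:boundable} treat output-bounded and boundable machines. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prel}

\subsection*{Words and Languages.}
We write $\Pref(L)$ for the set of prefixes of words of $L$. A language is \emph{bounded} over a tuple $(w_1,\dots,w_n)$ of non-empty words if it is contained in $w_1^*\cdots w_n^*$. It is \emph{letter-bounded} if all the $w_i$ are letters. Our bounded languages are non-empty and regular, and are given by their tuple and a nondeterministic finite automaton.

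\subsection*{FIFO Machines.}
A \emph{FIFO machine} $M$ has finitely many control states, an initial state $q_0$, and finitely many channels $c$, each with its own alphabet $\Sigma_c$. A transition is labelled by a send $c!a$, which appends $a$ to $c$, or by a reception $c?a$, which removes $a$ from the head of $c$. For convenience we also allow internal transitions, which leave the channels unchanged. Our lower bounds do not need them. A transition labelled by several actions abbreviates a path through fresh states.

A configuration $(q,\mathbf w)$ consists of a state and a tuple of channel contents. Runs start in $(q_0,\boldsymbol\varepsilon)$. A \emph{deadlock} is a configuration with no successor.

Let $\LL=(L_c)_c$ be a tuple of bounded languages. A finite run is \emph{$\LL$-bounded} if the word it sends on each channel $c$ lies in $L_c$. It is \emph{prefix-bounded} if this word lies in $\Pref(L_c)$. A \emph{rational relation} $R\subseteq\prod_c\Sigma_c^*$ is given by a finite automaton over $\prod_c(\Sigma_c\cup\{\varepsilon\})$.

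\begin{defi}[\cite{BFS22}]
The six \emph{input-bounded (IB) problems} take $M$ and $\LL$ as input.
\begin{itemize}
\item \emph{Rational reachability}: given $q$ and $R$, does an $\LL$-bounded run end in some $(q,\mathbf w)$ with $\mathbf w\in R$? \emph{Reachability} and \emph{control-state reachability} are the cases where $R$ is a singleton and where $R$ is universal.
\item \emph{Deadlock}: does an $\LL$-bounded run end in a deadlock?
\item \emph{Unboundedness}: do prefix-bounded runs reach infinitely many configurations?
\item \emph{Non-termination}: is there an infinite run whose finite prefixes are all prefix-bounded?
\end{itemize}
\end{defi}

By K\"onig's lemma, non-termination holds iff there are arbitrarily long prefix-bounded runs.

\subsection*{Gadget Systems.}
A \emph{gadget of type $(j,m)$} is a finite automaton $G$ with an initial and a final state, $j$ \emph{counters} and $m$ \emph{tallies}. Each transition adds a vector of $\Z^j$ to the counters and a vector of $\{0,1\}^m$ to the tallies. We write $G(\mathbf x,\mathbf x',\mathbf t)$ if some path from the initial to the final state takes the counters from $\mathbf x$ to $\mathbf x'$, keeps them non-negative, and adds $\mathbf t$ to the tallies. A gadget without tallies is a $j$-dimensional VASS.

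A \emph{gadget system} is a conjunction of linear equations and constraints $G(\mathbf x,\mathbf x',\mathbf t)$ over variables ranging over $\N$. Coefficients and updates are written in unary. Linear inequalities, and linear terms as arguments, are expressed with extra variables.

\subsection*{Complexity Classes and Known Results.}
We use the fast-growing classes $\FF_k$ of \cite{Sch16}, with $\TOWER=\FF_3$. Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. Hardness for $\TOWER$ refers to elementary reductions. The upper bounds rely on three published results.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite{BEF21}} In a two-dimensional VASS with unary updates, any two configurations joined by a run are joined by one of the form $\alpha_0\beta_1^{e_1}\alpha_1\cdots\beta_r^{e_r}\alpha_r$. Here the $\alpha_i$ are paths, the $\beta_i$ are cycles, and their total length is polynomial in the size of the VASS, independently of the configurations.
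\item[(b)] \textup{\cite{VSS05}} An existential Presburger formula for the Parikh image of a context-free language can be computed from a grammar in polynomial time.
\item[(c)] \textup{\cite{BCG26}} For fixed $d\ge2$, reachability is in $\FF_{d+2}$ for VASS with $d$ non-negative counters and an arbitrary number of counters ranging over $\Z$.
\end{enumerate}
\end{thm}

\section{The Input-Bounded Problems with $k$ Channels}\label{sec:main}

\begin{thm}\label{thm:main}
Fix the number $k$ of channels. Each of the six IB problems is
\begin{enumerate}
\item \NP-complete if $k\in\{1,2\}$;
\item in $\FF_{k+2}$ if $k\ge3$;
\item \NEXP-hard if $k\ge3$, and \TOWER-hard if $k\ge4$.
\end{enumerate}
The lower bounds hold already for letter-bounded languages.
\end{thm}

This section proves the first two items. The starting point is that only two blocks of a channel are active at any time, the one being written and the one being read. If they coincide, they act as one counter. If they differ, each of them changes in one direction only.

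\subsection*{A Counter Machine with Phases.}
As in \cite{BFS22}, we give each word of each tuple its own counter. We do not pass through their normal form.

Let $L_c$ be bounded over $(w_{c,1},\dots,w_{c,n_c})$. Let $\mathcal A_c$ be an automaton for $L_c$ with one initial state, in which every state can reach an accepting one. The machine $\CC$ has non-negative counters $z_{c,i}$, initially zero. Its control state consists of a state of $M$ and, for each channel $c$:
\begin{itemize}
\item a state of $\mathcal A_c$;
\item indices $1\le r_c\le s_c\le n_c$ of the blocks being read and written, initially $1$;
\item positions $\beta_c$ in $w_{c,r_c}$ and $\alpha_c$ in $w_{c,s_c}$, numbered from $0$ and initially $0$.
\end{itemize}
A transition $c!a$ of $M$ can be simulated if $a$ is the letter of $w_{c,s_c}$ at position $\alpha_c$. It moves $\mathcal A_c$ along $a$, advances $\alpha_c$ cyclically and increments $z_{c,s_c}$. A transition $c?a$ can be simulated if $a$ is the letter of $w_{c,r_c}$ at position $\beta_c$. It advances $\beta_c$ cyclically and decrements $z_{c,r_c}$. Internal transitions are copied.

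There are also two kinds of \emph{shifts}. One increments $s_c$, provided $\alpha_c=0$. The other increments $r_c$, provided $r_c<s_c$, $\beta_c=0$ and $z_{c,r_c}=0$. These are the only zero tests. For fixed $k$, the size of $\CC$ is polynomial.

\begin{lem}\label{lem:counter}
Erasing the shifts maps the runs of $\CC$ onto the prefix-bounded runs of $M$. It maps the runs that end with every $\mathcal A_c$ accepting onto the $\LL$-bounded runs. In corresponding configurations, channel $c$ has length $\sum_i z_{c,i}$.
\end{lem}

\begin{proof}
Fix $c$ and omit it from the notation. The following holds along every run of $\CC$, by induction.
\begin{itemize}
\item The word sent is $u_1\cdots u_s$, where $u_i\in w_i^*$ for $i<s$, and $u_s$ is a prefix of $w_s^\omega$ of length $\alpha$ modulo $|w_s|$.
\item The word received is $u_1\cdots u_{r-1}u'$, where $u'$ is a prefix of $u_r$ of length $\beta$ modulo $|w_r|$.
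\item $z_i$ is the number of letters of $u_i$ not yet received, and $z_i=0$ for $i>s$.
\end{itemize}
Hence every reception simulated by $\CC$ takes the letter at the head of the channel, and we obtain a run of $M$. The automaton $\mathcal A$ ensures that the word sent is in $\Pref(L)$, and in $L$ if it ends in an accepting state.

Conversely, take a prefix-bounded run. Extend the word sent to a word of $L$, leaving it unchanged if it is already in $L$. Fix an accepting path for this word and a factorization $u_1\cdots u_n$ with $u_i\in w_i^*$. Just before a letter of $u_i$ is sent, shift $s$ up to $i$. Just before one is received, shift $r$ up to $i$. These shifts are enabled, because all earlier blocks have then been completely sent, respectively received.
\end{proof}

Call the tuple $(r_c,s_c)_c$ the \emph{phase}. Every shift increases it, so a run has at most $2\sum_c n_c$ shifts.

\begin{prop}\label{prop:tosystem}
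For fixed $k$ and each IB problem, there is a nondeterministic polynomial-time procedure producing gadget systems such that the instance is positive iff some system produced is solvable. All their gadgets have types $(j,2(k-j))$ with $0\le j\le k$.
\end{prop}

\begin{proof}
Fix a phase in which $j$ channels satisfy $r_c=s_c$. Each of these channels uses a single counter. Every other channel only decrements $z_{c,r_c}$ and only increments $z_{c,s_c}$, and we count these operations with two tallies. A counter that only decreases stays non-negative iff its final value is non-negative. So, for control states $p,p'$ of this phase, the relation $(p,\mathbf v)\to^*(p',\mathbf v')$ is defined by one gadget of type $(j,2(k-j))$ and linear equations.

To describe the reachable configurations with a given state $p$, guess the sequence of shift transitions. Conjoin the constraints for the successive phases with the equations for the zero tests.

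\emph{Rational reachability.} Add to $M$ a copy of the automaton for $R$, entered from $q$, in which a transition labelled $(a_c)_c$ receives each $a_c\neq\varepsilon$ from its channel. No sends are added. The question becomes whether an accepting state of this copy is reachable with empty channels by an $\LL$-bounded run. By Lemma~\ref{lem:counter}, this asks whether $\CC$ reaches one of a given set of states with all counters zero.

\emph{Deadlock.} Guess a state $q$ all of whose outgoing transitions are receptions. The deadlocks with state $q$ are the contents in $\prod_cK_c$, where $K_c$ consists of $\varepsilon$ and the words whose first letter $q$ cannot receive. This is a rational relation of polynomial size.

\emph{Unboundedness and non-termination.} By Lemma~\ref{lem:counter} and the bound on the number of shifts, these hold iff $\CC$ has infinitely many reachable configurations, respectively an infinite run. By the lemmas of K\"onig and Dickson, an infinite run yields a reachable $(p,\mathbf v)$ and a non-empty run from it to some $(p,\mathbf v')$ with $\mathbf v\le\mathbf v'$. An infinite reachability set yields an infinite run with no repeated configuration, and so such a pair with $\mathbf v\ne\mathbf v'$.

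Conversely, the phase is part of $p$, so a run from $p$ to $p$ has no shift and no zero test. It can therefore be repeated forever when $\mathbf v\le\mathbf v'$. To express the existence of such a pair, guess $p$ and the first transition after $(p,\mathbf v)$, and use one more gadget for the rest of the run.
\end{proof}

\subsection*{Solving the Systems.}

\begin{lem}\label{lem:np}
Solvability is in \NP\ for gadget systems in which every gadget has type $(2,0)$ or has at most one counter.
\end{lem}

\begin{proof}
For a gadget of type $(2,0)$, guess the paths and cycles of Theorem~\ref{thm:known}(a), omitting cycles that are not used. The counter values at a given position of $\beta_i$ are affine in the number of the iteration. It thus suffices to require non-negativity along the paths $\alpha_i$ and in the first and last iteration of each cycle. These are polynomially many linear constraints on $\mathbf x,\mathbf x'$ and the $e_i\ge1$.

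For a gadget with at most one counter, build a pushdown automaton that keeps the counter on its stack. It first pushes while reading a letter $\mathit{in}$. It then simulates the gadget, reading a letter $t_i$ for each increment of the $i$th tally. Finally it empties the stack while reading a letter $\mathit{out}$. Its Parikh image is the relation $G$, so Theorem~\ref{thm:known}(b) applies.

We obtain an existential Presburger formula of polynomial size, whose satisfiability is in \NP.
\end{proof}

\begin{lem}\label{lem:zvass}
Solvability of gadget systems with at most $d$ counters per gadget reduces in polynomial time to reachability in unary VASS with $d$ non-negative counters and additional integer counters.
\end{lem}

\begin{proof}
Use one integer counter for each linear equation and one for each argument position of each gadget constraint. First guess the variables, with one loop each. Every iteration adds the variable's coefficient to the counter of each equation, and adds $1$ to the counter of each position where the variable occurs. Add the constant terms once.

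Then treat the gadget constraints in turn, on the same $d$ non-negative counters. Load these counters by loops, run the gadget, and unload them by loops. Every unit loaded, tallied or unloaded is subtracted from the counter of its argument position. For each constraint, $d$ more integer counters record the total change of the non-negative counters during its treatment.

Require all counters to be zero at the end. The last group of integer counters forces the non-negative counters to be zero between constraints. The others force the guessed values to satisfy the system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items 1 and 2]
For $k\le2$, Proposition~\ref{prop:tosystem} produces only gadgets covered by Lemma~\ref{lem:np}. For $k\ge3$, enumerate its exponentially many outputs and apply Lemma~\ref{lem:zvass} and Theorem~\ref{thm:known}(c).

\NP-hardness of reachability, unboundedness and non-termination, for one channel and letter-bounded languages, is proved in \cite[Section~7]{BFS22}. The machine built there reaches its last state iff the given formula is satisfiable, which also covers control-state reachability.

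Finally, reachability of a state $q\ne q_0$ reduces to deadlock without adding channels. Add a copy of $q$ with the same incoming transitions and no outgoing ones. Give every other state a loop sending a fresh letter, which is never received and does not occur in $\LL$.
\end{proof}

\section{From Gadget Systems to FIFO Machines}\label{sec:compile}

For the lower bounds we need a converse of Proposition~\ref{prop:tosystem}. One channel will store all the variables and provide both tallies. Call a gadget \emph{well-founded} if every infinite run, from any counter values, increments the first tally infinitely often.

\begin{prop}\label{prop:compile}
Fix $j\ge2$. Let $S$ be a system whose gadgets are well-founded and of type $(j,2)$, and let $h$ be given in unary. One can compute in polynomial time a machine with $j+1$ channels and no internal transitions, a state $q_f$, and a unary number $N$, such that:
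\begin{enumerate}
\item[(i)] every run is finite and sends on each channel a word of $(a^*\#^*)^N$;
\item[(ii)] if $q_f$ is reachable, then $S$ is solvable;
\item[(iii)] if $S$ has a solution with all values at most $\tow(h)$, then $(q_f,\boldsymbol\varepsilon)$ is reachable.
\end{enumerate}
\end{prop}

\begin{proof}
Each channel has its own copies of the letters $a$ and $\#$. Channels $1,\dots,j$ are counters, with $a^x$ representing $x$. Sending and then receiving $\#$ is a zero test. Sending and then receiving $a$ changes nothing, and replaces an internal transition. Channel $0$ holds a list of numbers as $a^{v_1}\#\cdots a^{v_m}\#$.

The machine is a fixed sequence of operations, so the length of the list and the role of each entry are always known. We use the following ones.
\begin{itemize}
\item \emph{Rotate.} On channel $0$, receive and resend $a$ in a loop, then receive and resend $\#$. Each iteration may also add constants to the counters. Thus $m$ rotations restore the list and load any prescribed non-negative linear combinations of its entries into the counters.
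\item \emph{Store.} Move a counter into channel $0$ by a loop, test it for zero, and send $\#$ on channel $0$. Together with rotations, this appends a constant or a copy of any entry.
\item \emph{Check an equation.} Write it with non-negative coefficients on both sides and load the sides into counters $1$ and $2$. Decrement both in a loop, then test both for zero.
\item \emph{Run a gadget on entries $\mathbf x$ and $u$.} Append a copy of $u$, load $\mathbf x$, and rotate the copy to the front. Simulate the gadget, receiving $a$ from channel $0$ for each increment of the first tally and sending $a$ on it for each increment of the second. From the final state, receive and send $\#$ on channel $0$. Then store all the counters.
\end{itemize}
The last operation completes exactly along the runs of the gadget from $\mathbf x$ whose first tally is $u$. It leaves the second tally and the final counter values in the list.

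To guess numbers we use a gadget with counters $x,y$, started at $(1,0)$. Each round increments the first tally, repeats $(x{-}1,y{+}1)$, and then repeats $(y{-}1,x{+}2)$. At the end the gadget may decrease $x$ at will. It is well-founded, and after $u$ rounds the possible values of $x$ are $0,\dots,2^u$. Applying it $h$ times, starting from $u=1$, produces any number up to $\tow(h)$.

The machine guesses every variable in this way. For each constraint $G(\mathbf x,\mathbf x',(u,v))$ it runs $G$ on $\mathbf x$ and $u$, and checks that the results equal $\mathbf x'$ and $v$. It checks the linear equations, empties channel $0$, and enters $q_f$. This gives (ii) and (iii).

Each operation terminates. Its loops consume a counter or a block ending in $\#$, or belong to a well-founded gadget whose first tally consumes such a block. There are polynomially many operations, and each sends on each channel a word of $(a^*\#^*)^{N'}$ for some polynomial $N'$. This gives (i).
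\end{proof}

\begin{cor}\label{cor:compile}
Consider pairs $(S,h)$ as above such that $S$, if solvable, has a solution bounded by $\tow(h)$. Their solvability reduces in polynomial time to each of the six IB problems with $j+1$ channels and letter-bounded languages.
\end{cor}

\begin{proof}
Take $L_c=(a^*\#^*)^{N+1}$, which is prefix-closed. This handles the three reachability problems. Deadlock follows by the reduction at the end of Section~\ref{sec:main}. By (i) and K\"onig's lemma, the machine has finitely many runs. After adding a loop that sends $a$ at $q_f$, it is unbounded iff it is non-terminating iff $q_f$ is reachable.
\end{proof}

\section{Three Channels}\label{sec:three}

A \emph{prequadratic system} is a conjunction of linear equations and constraints $z\le xy$, over variables in $\N$.

\begin{thm}\label{thm:preq}
For every language $L\in\NEXP$, one can compute from a word $w$, in polynomial time, a prequadratic system with unary coefficients and a unary number $n$ with the following properties. If $w\in L$, the system has a solution bounded by $2^{2^{n+2}}$. If $w\notin L$, it has no solution.
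\end{thm}

We first encode $L$ with exact products of doubly exponential numbers, and then obtain exact products from inequalities.

\subsection*{Computing Large Constants.}
A \emph{straight-line program} starts from the numbers $1$ and $2$. Each instruction appends the sum, non-negative difference, product, integer quotient or remainder of two earlier numbers. After $s$ instructions all numbers are at most $2^{2^s}$.

The next lemma uses the generating-polynomial method of Bertoni, Mauri and Sabadini \cite{BMS85}. We prove the form we need. An integer $i$ is identified with the assignment of its bits to $z_1,z_2,\dots$, least significant first.

\begin{lem}\label{lem:slp}
Given a quantified Boolean formula $F$ with free variables $z_1,\dots,z_m$, one can compute in polynomial time a straight-line program for $\sum_{i<2^m}F(i)\,2^i$.
\end{lem}

\begin{proof}
Write $F$ as a prefix of universal quantifiers and negations, followed by a formula over $\wedge$ and $\neg$. Number all variables $z_1,\dots,z_r$ so that each quantifier binds the last remaining one. For a Boolean function $f$ of $z_1,\dots,z_\ell$, put
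\[P_f(Y)=\sum_{i<2^\ell}f(i)Y^i.\]

Let $N=2^r$, $Y\ge2$, $T=Y^N$ and $X=T^{4N}$. These powers take $O(r)$ squarings. We claim that $P_{f\wedge g}(Y)$ can be computed from $P_f(X)$ and $P_g(X)$ with $O(r)$ instructions. Indeed,
\begin{align*}
U&:=P_f(X)\bmod (X-TY)=\textstyle\sum_i f(i)\,Y^iT^i,\\
V&:=T^{N-1}P_g(X)\bmod (XT-1)=\textstyle\sum_i g(i)\,T^{N-1-i}.
\end{align*}
The congruences follow from $X\equiv TY$ and $XT\equiv1$, respectively. They are equalities because both sums are below $T^{2N}$ and both moduli are at least $T^{2N}$. Expand $UV$ as a polynomial in $T$. Each coefficient is at most $\sum_{i<N}Y^i<T$, and the coefficient of $T^{N-1}$ is $\sum_if(i)g(i)Y^i$. Hence
\[P_{f\wedge g}(Y)=\lfloor UV/T^{N-1}\rfloor\bmod T.\]

We now compute $P_f(Y)$ by recursion on $f$.
\begin{itemize}
\item For the constant true, it is $\prod_{t\le\ell}(1+Y^{2^{t-1}})$. For a variable $z_t$, replace the $t$th factor by $Y^{2^{t-1}}$.
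\item For a negation, subtract from the value for the constant true.
\item For a conjunction, evaluate both conjuncts at $X$ and apply the claim.
\item For $\forall z_\ell\,g$, evaluate $g$ at $X$. The remainder and quotient of $P_g(X)$ by $X^{2^{\ell-1}}$ are $P_{g[z_\ell:=0]}(X)$ and $P_{g[z_\ell:=1]}(X)$. Apply the claim to them.
\end{itemize}
Each subformula is evaluated once, so $P_F(2)$ takes $O(r|F|)$ instructions.
\end{proof}

\subsection*{Guessing Many Bits with One Product.}
The following is a variant of the reduction of Manders and Adleman \cite{MA78}. We need it to run in small space.

\begin{lem}\label{lem:ma}
From an instance of \textsc{Subset Sum} one can compute, in logarithmic space, binary numbers $H,K,R,D$ such that the instance is positive iff
\begin{equation}\label{eq:ma}
x+x'=H,\qquad xx'=Ky,\qquad x=Ry'+D
\end{equation}
has a solution in $\N$.
\end{lem}

\begin{proof}
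Let the items be $c_1,\dots,c_N$ and the target be $t$. Let $R$ be the least power of two exceeding $t+\sum_ic_i$. Let $p_i$ be the $i$th odd prime and let $q_i=p_i^e$, where $e$ is least with $2^e\ge2NR$.

Choose $0\le s_i<2R$ with $s_i\equiv c_iq_i\pmod R$ and $p_i\nmid s_i$. One of the two candidates works, since $p_i\nmid R$. Put
\[K=\prod_iq_i,\qquad\theta_i=s_iK/q_i,\qquad H=\sum_i\theta_i,\qquad D=tK\bmod R.\]
Iterated sums and products are computable in logarithmic space \cite{HAB02}, and hence so are these numbers. We have $H<K$ and $\theta_i\equiv c_iK\pmod R$. Moreover $q_i\mid\theta_l$ for $l\ne i$, and $p_i\nmid H$.

We claim that the $x\le H$ with $K\mid x(H-x)$ are exactly the sums $\sum_{i\in I}\theta_i$ with $I\subseteq\{1,\dots,N\}$. For such a sum, $q_i$ divides $x$ if $i\notin I$, and divides $H-x$ if $i\in I$. Conversely, suppose $K\mid x(H-x)$. Since $p_i\nmid H$, the prime power $q_i$ divides exactly one of $x$ and $H-x$. Let $I=\{i:q_i\mid H-x\}$. Then $x\equiv\sum_{i\in I}\theta_i$ modulo every $q_i$. Both sides lie in $[0,K)$, so they are equal.

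For such an $x$, the last equation of \eqref{eq:ma} says that $K\sum_{i\in I}c_i\equiv Kt\pmod R$. As $K$ is odd and $R>t+\sum_ic_i$, this means $\sum_{i\in I}c_i=t$.
\end{proof}

\subsection*{Exact Products from Inequalities.}
We use triples $(A,B,C)$ with $C=AB$, a device introduced in \cite{CLLLM21}. Doubly exponential triples are also built, inside a VASS, in \cite{BCG26}. Here a triple certifies every product of smaller factors.

Let $\Prod_i(x,y,z)$ be the following system, with fresh primed variables:
\[
\begin{gathered}
x+x'=A_i,\qquad y+y'=B_i,\qquad z+z'+z''=C_i,\\
z\le xy,\qquad z'\le x'y,\qquad z''\le A_iy'.
\end{gathered}
\]

\begin{lem}\label{lem:prod}
Suppose $C_i=A_iB_i$. Then $\Prod_i(x,y,z)$ is satisfiable iff $x\le A_i$, $y\le B_i$ and $z=xy$.
\end{lem}

\begin{proof}
The right-hand sides of the three inequalities add up to $A_iB_i$, and the left-hand sides to $C_i$. So all three must be equalities. The converse is immediate.
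\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preq}]
Padding words to a suitable exponential length turns $L$ into a language in \NP. That language reduces to \textsc{Subset Sum} in logarithmic space \cite{Pap94}. Compose this reduction with Lemma~\ref{lem:ma}. The resulting numbers $H,K,R,D$ have at most $2^m$ bits, with $m$ polynomial in $|w|$. Their $i$th bits can be computed from $w$ and $i$ in polynomial space.

The proof of PSPACE-completeness of quantified Boolean formulas \cite{SM73} therefore gives, in polynomial time, formulas with $m$ free variables defining these bits. Lemma~\ref{lem:slp} gives straight-line programs for $H,K,R,D$.

Express each instruction by linear equations and exact products. For a division of $u$ by $v$, use $u=qv+r$ and $r<v$. These equations determine all their variables. Adding \eqref{eq:ma} gives a system $E$ that is solvable iff $w\in L$. All its solutions are bounded by $2^{2^n}$, for an $n$ polynomial in $|w|$.

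It remains to remove the exact products. Impose $B_0=2$ and $C_0=2A_0$ and, for $i<n$,
\[
\Prod_i(B_i,B_i,B_{i+1}),\qquad\Prod_i(A_{i+1},B_i,J_i),\qquad\Prod_i(J_i,B_i,C_{i+1}).
\]
Replace every product $z=xy$ of $E$ by $\Prod_n(x,y,z)$.

By Lemma~\ref{lem:prod} and induction, every solution has $B_i=2^{2^i}$ and $C_i=A_iB_i$. It thus solves $E$. Conversely, extend a solution of $E$ by $A_n=B_n$ and $A_i=J_i=A_{i+1}B_i$. All the size conditions of Lemma~\ref{lem:prod} hold. Since $A_i\le B_n^2$, all values are at most $B_n^3\le2^{2^{n+2}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \NEXP-hardness]
Consider the gadget of type $(2,2)$ that works in rounds. A round increments the first tally. It then repeatedly moves a unit from the first counter to the second, incrementing the second tally each time. Finally it repeatedly moves a unit back.

This gadget is well-founded. Started at $(x,0)$, its second tally after $y$ rounds can be any number up to $xy$, and no larger. So it expresses $z\le xy$. Apply Theorem~\ref{thm:preq} and Corollary~\ref{cor:compile} with $j=2$ and $h=n+4$.
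\end{proof}

Prequadratic systems can be solved in \NEXP\ \cite{GMWK02}. Together with Lemma~\ref{lem:zvass}, this gives the following.

\begin{cor}
Satisfiability of prequadratic systems is \NEXP-complete. Reachability in unary VASS with two non-negative counters and arbitrarily many integer counters is \NEXP-hard.
\end{cor}

\section{Four Channels}\label{sec:four}

With a third counter, a triple can certify zero tests. This idea comes from \cite{CLLLM21,Las22}, and is used with three non-negative counters in \cite{BCG26}. What we need is that two tallies suffice.

A \emph{two-counter program} is a finite automaton whose transitions add a vector to counters $(x,y)\in\N^2$ or test one of them for zero. It is \emph{tame} if every infinite run, from any configuration, contains infinitely many tests.

From a program $P$ we build a gadget $G_P$ of type $(3,2)$. It has a third counter $z$, updated so that $x+y+z$ stays constant. A test $x=0$ is replaced by an increment of the first tally followed by four loops, which move units
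\[y\to x,\qquad z\to y,\qquad y\to z,\qquad x\to y\]
in this order. Each move increments the second tally. Tests of $y$ are symmetric. If $P$ is tame, then $G_P$ is well-founded.

Let $\Run_P(A,u,v;x,x')$ denote the system
\[G_P\bigl((x,0,z),(x',y',z'),(u,v)\bigr)\ \wedge\ x+z=A,\]
with $z,y',z'$ fresh.

\begin{lem}\label{lem:tests}
Suppose $v=2Au$. Then $\Run_P(A,u,v;x,x')$ is satisfiable iff $P$ has an accepting run from $(x,0)$ that ends with first counter $x'$, makes exactly $u$ tests, and keeps the sum of its counters at most $A$.
\end{lem}

\begin{proof}
Consider a simulated test of $x$ starting at $(x_0,y_0,z_0)$. The first two loops make at most $y_0+z_0=A-x_0$ moves, and the last two make at most $A$. The total is $2A$ exactly when $x_0=0$ and each loop empties its source. In that case the counters pass through $(y_0,z_0,0)$ and return to $(0,y_0,z_0)$. Thus the second tally reaches $2Au$ iff all $u$ tests are simulated faithfully.
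\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \TOWER-hardness]
Let $L\in\TOWER$ and let $w$ be a word. Minsky's simulation \cite{Min67} gives, in elementary time, a number $n$ and a two-counter program $P$ that accepts from $(1,0)$ iff $w\in L$. When it accepts, it does so within $\tow(n)$ steps, each changing one counter by at most one. In that simulation, the cycles without tests are disjoint loops that transfer one counter into the other. Hence $P$ is tame. Add to its final state a loop decrementing $x$ and a loop testing $x$. It remains tame, and an accepting run can now be padded with any number of tests.

Let $E$ be the tame program that repeats the following round: loop $(x{-}1,y{+}1)$, test $x$, loop $(y{-}1,x{+}2)$, test $y$. With exactly $2B$ tests it takes $(x,0)$ to $(2^Bx,0)$, and its counters never sum to more than $2^Bx$.

Consider the system consisting of $B_0=1$, $C_0=A_0$, the constraints
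\[
\Run_E(A_i,2B_i,4C_i;1,B_{i+1}),\qquad\Run_E(A_i,2B_i,4C_i;A_{i+1},C_{i+1})\qquad(i<n),
\]
and $\Run_P(A_n,B_n,2C_n;1,x')$.

By Lemma~\ref{lem:tests} and induction, every solution has $B_i=\tow(i)$ and $C_i=A_iB_i$. The last constraint then shows that $P$ accepts. Conversely, if $P$ accepts, take $A_n=B_n+1$ and $A_i=A_{i+1}B_{i+1}$ for $i<n$. This extends to a solution with all values at most $8B_n^{\,n+2}\le\tow(n+4)$. Corollary~\ref{cor:compile} with $j=3$ completes the proof.
\end{proof}

\section{Output-Bounded Problems}\label{sec:ob}

A channel $c$ is \emph{output-bounded} if the constraint $L_c$, or $\Pref(L_c)$, applies to the word received on it rather than the word sent. For output-bounded channels, \cite{BFS22} proves reachability, control-state reachability, unboundedness and termination decidable. It leaves deadlock and rational reachability open. We allow input-bounded and output-bounded channels in the same machine.

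\begin{thm}\label{thm:ob}
Suppose each channel is input-bounded or output-bounded. The bounds of Theorem~\ref{thm:main} hold for every problem except rational reachability. They also hold for targets $\prod_cR_c$ with all $R_c$ regular. Rational reachability is undecidable with two output-bounded channels.
\end{thm}

\begin{proof}
As in \cite{BFS22}, messages that will never be received are replaced by a fresh letter $\$$. For each output-bounded channel $c$, add a transition $c!\$$ parallel to each transition $c!a$. The letter $\$$ is never received.

For a target $\prod_cR_c$, also run an automaton for $R_c$ in the control state, on the letters replaced by $\$$. Make $c$ input-bounded with language $L_c\$^*$. Require that $c$ end with contents in $\$^*$ and that the automaton accept. In such a run, the letters other than $\$$ are exactly those received. Restoring the replaced letters therefore gives an original run with output in $L_c$ and final contents in $R_c$. Every such original run arises in this way. The reduction is polynomial for fixed $k$. It covers deadlock, since the deadlocks with a given state form a target of this shape.

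For unboundedness and non-termination, use the input language $\Pref(L_c)\$^*$. It is bounded over the tuple obtained by following each $w_{c,i}$ with its letters and appending $\$$. Replacing and restoring letters preserves the length of a run and the lengths of the channels. Both properties are therefore preserved.

For the lower bounds, every run of the machines used above sends words of a prefix-closed bounded language, so the words received lie in it too. The only exception is the fresh letter in the reduction to deadlock. It is never received, and deleting its sends leaves a run.

Finally, let $(u_i,v_i)_i$ be an instance of Post's correspondence problem. Take a machine that repeatedly sends some $u_i$ on one channel and the matching $v_i$ on the other, at least once, and never receives. It is output-bounded. It reaches the rational relation of pairs of equal words, up to renaming the two alphabets, iff the instance has a solution.
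\end{proof}

Consider now two finite-state processes, joined by one channel in each direction. By \cite{GGLR87}, deadlock and unboundedness are in PSPACE if one of the channels has letter-bounded input. It is conjectured in \cite[Section~7]{BFS22} that this extends to bounded input.

\begin{cor}
For two such processes, with one channel input-bounded and the other unrestricted, reachability, deadlock and unboundedness are in \NP.
\end{cor}

\begin{proof}
Let $c$ be the unrestricted channel. We use a standard rescheduling. Replay the two local action sequences of a finite run, always preferring the receiver of $c$ when its next action is enabled. The replay never gets stuck, since the earliest action of the original run not yet replayed is enabled. It ends in the same configuration.

Whenever a message is sent on $c$, the receiver has either finished or is waiting at an empty channel. So each message on $c$ is received at once or never. In the product of the processes, add an internal transition for each matching send and reception on $c$, allowed only until the first real send on $c$. Delete the receptions on $c$. Up to one control bit, the new machine reaches the same configurations with the same input on the other channel. Its channel $c$ is output-bounded, so Theorem~\ref{thm:ob} applies.
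\end{proof}

\section{Boundable Machines}\label{sec:boundable}

A machine is \emph{boundable} if, for some tuple $\LL$, every reachable configuration is reached by an $\LL$-bounded run. When such a tuple is given, reachability is decidable. It is asked in \cite{BFS22} whether its existence is enough. We show that it is not, by an argument related to Hack's proof that inclusion of VASS reachability sets is undecidable \cite{Hac76}.

\begin{thm}
No algorithm decides reachability correctly on all boundable FIFO machines.
\end{thm}

\begin{proof}
We describe a counter program with zero tests, implemented with one channel per counter as in Proposition~\ref{prop:compile}. Suppose that, for some $b$, every reachable configuration of the program is reachable with at most $b$ tests. Then the FIFO machine is boundable with the languages $(a^*\#^*)^{b+1}$, because its remaining configurations arise by starting one more instruction.

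The solutions of a prequadratic system can be \emph{generated} by a program with no zero test on a cycle. It guesses the values and checks each constraint on copies of them. For $z\le xy$ it uses the gadget of Section~\ref{sec:three}, whose tallies decrement copies of $y$ and $z$ that are then tested for zero. Finally it clears its auxiliary counters and tests them.

By Matiyasevich's theorem \cite{Mat93}, it is undecidable whether a system $S$ of linear equations and equations $z_i=u_iv_i$, for $1\le i\le m$, has a solution in $\N$. We may assume that these $3m$ variables are distinct.

We first build a \emph{checker} with counters $u_i,v_i,t,y$, which subtracts $\sum_iu_iv_i$ from $y$. For $i\le m$ it has three states.
\begin{itemize}
\item From $p_i$, test $u_i=0$ and go to $p_{i+1}$, or decrement $u_i$ and go to $p_i'$.
\item At $p_i'$, loop $(v_i{-}1,t{+}1,y{-}1)$, or test $v_i=0$ and go to $p_i''$.
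\item At $p_i''$, loop $(t{-}1,v_i{+}1)$, or test $t=0$ and go to $p_i$.
\end{itemize}
With $\sigma_i=\sum_{l\ge i}u_lv_l$, define
\[
\rho(p_i)=\sigma_i,\qquad\rho(p_i'')=u_i(v_i+t)+\sigma_{i+1},\qquad\rho(p_i')=v_i+\rho(p_i'').
\]
Consider only configurations that have $t=0$ at the states $p_i$, and in which all counters not belonging to the checker are zero. Every step preserves these conditions and the value of $y-\rho$. Let $I$ be the set of such configurations with $y\le\rho$. It is closed under the steps of the checker. For each state, it is a projection of the solutions of a prequadratic system.

The full program starts by choosing one of two generators. The first generates $I$. The second generates a solution of $S$ with each equation $z_i=u_iv_i$ weakened to $z_i\le u_iv_i$, and enters $p_1$ with $y=1+\sum_iz_i$. From $p_{m+1}$, the program can decrement $y$ and enter a state $q_f$. From $q_f$ it can increment and decrement all counters freely, and jump to any state.

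Suppose $S$ has no solution. Then the second generator only produces configurations in $I$. Since $\rho(p_{m+1})=0$, the state $q_f$ is unreachable. Every reachable configuration lies inside a generator or in $I$, and so is reachable with boundedly many tests.

Suppose $S$ has a solution. Then one run enters the checker with $y-\rho=1$ and reaches $q_f$. Every configuration is reachable from there with no further test.

The machine is thus boundable in both cases, and $(q_f,\boldsymbol\varepsilon)$ is reachable iff $S$ is solvable.
\end{proof}

\section{Conclusion and Perspectives}\label{sec:concl}

Table~\ref{tab} summarizes the bounds. They determine the complexity for one and two channels, and show that no larger number of channels admits an \NP\ algorithm.

\begin{table}[ht]
\centering
\caption{Input-bounded reachability with $k$ channels. Bold entries are proved here, and hold for all six IB problems.}\label{tab}
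\medskip
\begin{tabular}{cccc}
\toprule
Channels & Lower bound & Upper bound & Previous upper bound\\
\midrule
$1$ & NP \cite{BFS22} & \textbf{NP} & EXPTIME \cite{BFS22}\\
$2$ & NP \cite{BFS22} & \textbf{NP} & Ackermann\\
$3$ & \textbf{NEXPTIME} & $\boldsymbol{\FF_5}$ & Ackermann\\
$4\le k\le10$ & \textbf{TOWER} & $\boldsymbol{\FF_{k+2}}$ & Ackermann\\
$k\ge11$ & $\FF_{\lfloor(k-3)/2\rfloor}$ \cite{CJLLO23} & $\boldsymbol{\FF_{k+2}}$ & Ackermann\\
\bottomrule
\end{tabular}
\end{table}

A completeness result for every $k$ is not achieved here. The following questions remain.
\begin{itemize}
\item Are three channels \NEXP-complete? We do not even have an elementary upper bound. The missing cases are systems with gadgets of types $(2,2)$ and $(3,0)$.
\item Are four channels \TOWER-complete?
\item For large $k$, the level in the fast-growing hierarchy lies between $k/2-O(1)$ and $k+2$. The same factor of two is open for VASS of dimension $k$ \cite{CJLLO23,FYZ24}, and an upper bound near $k/2$ for FIFO machines would close that gap as well.
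\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BMS85} A.~Bertoni, G.~Mauri, N.~Sabadini. Simulations among classes of random access machines and equivalence among numbers succinctly represented. \emph{Annals of Discrete Mathematics} 25, 1985.

\bibitem{BCG26} C.~Bizi\`ere, W.~Czerwi\'nski, R.~Guttenberg, J.~Leroux, V.~Michielini, {\L}.~Orlikowski, A.~Puch, H.~Sinclair-Banks. Reachability in VASS extended with integer counters. \emph{LICS}, 2026. arXiv:2603.05221.

\bibitem{BEF21} M.~Blondin, M.~Englert, A.~Finkel, S.~G\"oller, C.~Haase, R.~Lazi\'c, P.~McKenzie, P.~Totzke. The reachability problem for two-dimensional vector addition systems with states. \emph{J.~ACM} 68(5), 2021.

\bibitem{BFS22} B.~Bollig, A.~Finkel, A.~Suresh. Bounded reachability problems are decidable in FIFO machines. \emph{Logical Methods in Computer Science} 18(1):19, 2022. arXiv:2105.06723.

\bibitem{BZ83} D.~Brand, P.~Zafiropulo. On communicating finite-state machines. \emph{J.~ACM} 30(2), 1983.

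\bibitem{CFF26} W.~Chen, B.~Fu, Y.~Fu, H.~Long, C.~Xue, Q.~Yang, Y.~Zheng. Reachability in 3-VASS is PSPACE-complete. arXiv:2612.16994, 2026.

\bibitem{CJLLO23} W.~Czerwi\'nski, I.~Jecker, S.~Lasota, J.~Leroux, {\L}.~Orlikowski. New lower bounds for reachability in vector addition systems. \emph{FSTTCS}, 2023.

\bibitem{CLLLM21} W.~Czerwi\'nski, S.~Lasota, R.~Lazi\'c, J.~Leroux, F.~Mazowiecki. The reachability problem for Petri nets is not elementary. \emph{J.~ACM} 68(1), 2021.

\bibitem{CO21} W.~Czerwi\'nski, {\L}.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. \emph{FOCS}, 2021.

\bibitem{CO22} W.~Czerwi\'nski, {\L}.~Orlikowski. Lower bounds for the reachability problem in fixed dimensional VASSes. \emph{LICS}, 2022.

\bibitem{EGM12} J.~Esparza, P.~Ganty, R.~Majumdar. A perfect model for bounded verification. \emph{LICS}, 2012.

\bibitem{FP20} A.~Finkel, M.~Praveen. Verification of flat FIFO machines. \emph{Logical Methods in Computer Science} 16(4), 2020.

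\bibitem{FYZ24} Y.~Fu, Q.~Yang, Y.~Zheng. Improved algorithm for reachability in $d$-VASS. \emph{ICALP}, 2024.

\bibitem{GMWK02} R.~Givan, D.~McAllester, C.~Witty, D.~Kozen. Tarskian set constraints. \emph{Information and Computation} 174(2), 2002.

\bibitem{GGLR87} M.~Gouda, E.~Gurari, T.-H.~Lai, L.~Rosier. On deadlock detection in systems of communicating finite state machines. \emph{Computers and Artificial Intelligence} 6(3), 1987.

\bibitem{Hac76} M.~Hack. The equality problem for vector addition systems is undecidable. \emph{Theoretical Computer Science} 2(1), 1976.

\bibitem{HAB02} W.~Hesse, E.~Allender, D.~A.~M.~Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J.~Computer and System Sciences} 65(4), 2002.

\bibitem{Las22} S.~Lasota. Improved Ackermannian lower bound for the Petri nets reachability problem. \emph{STACS}, 2022.

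\bibitem{LMP08} S.~La Torre, P.~Madhusudan, G.~Parlato. Context-bounded analysis of concurrent queue systems. \emph{TACAS}, 2008.

\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. \emph{FOCS}, 2021.

\bibitem{LS19} J.~Leroux, S.~Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. \emph{LICS}, 2019.

\bibitem{MA78} K.~Manders, L.~Adleman. NP-complete decision problems for binary quadratics. \emph{J.~Computer and System Sciences} 16(2), 1978.

\bibitem{Mat93} Y.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Pap94} C.~Papadimitriou. \emph{Computational Complexity}. Addison-Wesley, 1994.

\bibitem{Sch16} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Transactions on Computation Theory} 8(1), 2016.

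\bibitem{SM73} L.~Stockmeyer, A.~Meyer. Word problems requiring exponential time. \emph{STOC}, 1973.

\bibitem{VSS05} K.~N.~Verma, H.~Seidl, T.~Schwentick. On the complexity of equational Horn clauses. \emph{CADE}, 2005.

\bibitem{WT26} X.~Wang, H.~Tan. Reachability in binary 3-VASS: singly exponential witnesses and PSPACE-completeness. arXiv:2612.10793, 2026.

\end{thebibliography}

\end{document}
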